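\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,a4}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\HH}{\widehat{H}}
\newcommand{\br}[1]{\langle #1\rangle}
\def\pa{\partial}

\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{theo}{Theorem}

\newenvironment{demo}{\noindent{\it Proof.--} }{\hfill$\square$\par\medskip}

\begin{document}

\title{Semi-classical densities of states and Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The diagonal of the kernel of a function $f(\HH)$ of a magnetic Schr\"odinger
operator has a complete expansion in powers of $\hbar$. After the work of
Helffer-Robert \cite{He-Ro} and Helffer-Purice \cite{H-P}, Colin de Verdi\`ere
\cite{CdV} put this expansion in a canonical form, valid in any domain of
$\R^d$ and for any self-adjoint extension. Its coefficients $P_{j,l}^{B,V}$ are
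universal polynomials in the derivatives of the fields. The aim of this note
is to give an elementary proof of his theorem.

The proofs we know start by building a calculus. The one in \cite{CdV} rests
on the pseudo-differential functional calculus of \cite{He-Ro} and on a
multi-commutator argument of Sj\"ostrand, which removes the boundary; the
coefficients are then found from invariant theory, solvable models and known
heat coefficients. The paper \cite{H-P} uses a magnetic pseudo-differential
calculus, and Guillemin-Wang \cite{G-W} construct $e^{it\HH}$ as a
pseudo-differential operator. More recently, Kordyukov \cite{Ko} obtained the
expansion without pseudo-differential operators, for compactly supported $f$ on
manifolds of bounded geometry. He uses finite propagation speed, resolvent
estimates in weighted Sobolev spaces and the Helffer-Sj\"ostrand formula.

None of these tools is needed here. The argument is the following:
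\begin{itemize}
\item the Dirac mass at $0$ is a superposition of plane waves $\psi_\xi$,
cut off at distance $\sqrt\hbar$ from $0$;
\item $\psi_\xi$ is almost an eigenfunction, of energy
$E_\xi=\|\xi\|^2+V(0)$: each application of $\HH-E_\xi$ costs a factor
$\sqrt\hbar\,(1+\|\xi\|)$;
\item so we compute $f(\HH)\psi_\xi$ by Taylor's formula for $f$ at the point
$E_\xi$. Each order gains a factor $(1+\|\xi\|)^{-2}$, and the remainder is
both small and integrable in $\xi$.
\end{itemize}
All extensions agree on the $\psi_\xi$'s, so there is no localization step.
The estimates use only the spectral theorem and Fourier inversion. Interior
elliptic regularity serves only to know that the kernel is a smooth function.

Several ingredients are borrowed. As a formal series, the plane wave expansion
is familiar to physicists (\cite{Ne}, see also \cite{Sa}). It is also a form of
the non-commutative Taylor expansions of Agmon-Kannai, Kantorovitz and Melin,
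studied by Hitrik-Polterovich \cite{Hi-Po}. Taylor expansions of a function of
an operator on coherent states, with control of the remainder, are used in
quantum gravity by Giesel-Thiemann \cite{G-T} and Li-Liu \cite{L-L}. The use of
the synchronous gauge \cite{A-B-P} and the counting of weights follow
\cite{CdV}. The recursion of Section \ref{sec:heat} is the classical one of
Hadamard and Minakshisundaram-Pleijel (see \cite{B-K} for the magnetic case).
What we have not seen elsewhere is that the scalar inequality of Lemma
\ref{lemm:taylor} is enough to turn the formal series into a proof.

We first state the theorem, correcting the overall sign of one coefficient. We
then prove the expansion and read off its structure. Finally, we compute the
three explicit coefficients by hand.

\section{The density of states of a Schr\"odinger operator}

Let $X\subset\R^d$ be open, and let $a=\sum a_jdx_j$ and $V$ be smooth and real
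on $X$, with $V$ bounded from below. We write
$B=da=\sum_{j<k}b_{jk}\,dx_j\wedge dx_k$, where $b_{jk}=\pa_ja_k-\pa_ka_j$.
For each $\hbar\in\,]0,1]$, let $\HH$ be any self-adjoint extension in $L^2(X)$
of the operator
\[ H=\sum_{j=1}^d\Big(\frac\hbar i\pa_j-a_j\Big)^2+V \]
defined on $C_o^\infty(X)$. For $f\in{\cal S}(\R)$, the Schwartz kernel of
$f(\HH)$ is smooth (see the Appendix), and $Z_\hbar(f)(x)$ denotes its value at
$(x,x)$. We put
\[ I_l(x)=\int_{\R^d}f^{(l)}\big(\|\xi\|^2+V(x)\big)\,d\xi~. \]
The Laplacian $\Delta=\sum\pa_j^2$ acts on forms component by component, and
\[ \langle B|B'\rangle=\sum_{j<k}b_{jk}b'_{jk},\qquad
\|\nabla B\|^2=\sum_j\|\pa_jB\|^2,\qquad
(d^\star B)_k=-\sum_j\pa_jb_{jk}~. \]

\begin{theo}[Colin de Verdi\`ere]\label{theo:main}
As $\hbar\to0$, uniformly for $x$ in compact subsets of $X$,
\[ Z_\hbar(f)(x)\sim(2\pi\hbar)^{-d}\Big[I_0(x)+\sum_{j=1}^\infty\hbar^{2j}
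\sum_{l=j+1}^{3j}P_{j,l}^{B,V}(x)\,I_l(x)\Big]~, \]
where the $P_{j,l}^{B,V}(x)$'s are universal real polynomials in the
derivatives of $B$ and $V$ at $x$. In particular,
\[ P_{1,2}^{B,V}=-\frac16\big(\Delta V+\|B\|^2\big),\qquad
P_{1,3}^{B,V}=-\frac1{12}\|\nabla V\|^2~, \]
\[ P_{2,3}^{B,V}=\frac1{180}\big(8\|\nabla B\|^2+\|d^\star B\|^2
+12\langle\Delta B|B\rangle+3\Delta^2V\big)~. \]
For real constants $\lambda,\mu,c$, the following properties hold:
\begin{enumerate}
\item $P_{j,l}^{\lambda B(\lambda\,\cdot),\,V(\lambda\,\cdot)}(x)
=\lambda^{2j}P_{j,l}^{B,V}(\lambda x)$;
\item $P_{j,l}^{\mu B,\mu^2V}=\mu^{2(l-j)}P_{j,l}^{B,V}$;
\item $P_{j,l}^{B,V+c}=P_{j,l}^{B,V}$;
\item $P_{j,l}^{-B,V}=P_{j,l}^{B,V}$;
\item $P_{j,l}^{B,V}(x)$ is unchanged when $O(d)$ acts on the Taylor series of
$B$ and $V$ at $x$.
\end{enumerate}
\end{theo}

\begin{rem}
The preprint version of \cite{CdV} has $-1/180$ in front of $P_{2,3}^{B,V}$.
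That sign is incorrect; an independent check is given in Section
\ref{sec:sign}.
\end{rem}

\begin{rem}
By uniformity, the expansion can be integrated against any
$\phi\in C_o^\infty(X)$. This gives the expansion of
${\rm Trace}(\phi f(\HH))$ considered in \cite{CdV}.
\end{rem}

\section{Wave packets in the synchronous gauge}

We move the point under study to $0$ and fix a closed ball $D\subset X$
centered there. The constants $C$ below are independent of $\hbar$, of $\xi$
and of the extension. They depend on $a$ and $V$ only through bounds for
finitely many derivatives on $D$, which gives the uniformity in Theorem
\ref{theo:main}. We write $\|\cdot\|_2$ for the norm of $L^2(X)$,
$\br\lambda=1+|\lambda|$ and $\br\xi=1+\|\xi\|$.

On $D$, put $S(x)=\int_0^1x\cdot a(sx)\,ds$ and $A=a-\nabla S$. From
$a_k(x)=\int_0^1\frac d{ds}\big(s\,a_k(sx)\big)ds$, we get
\begin{equation}\label{equ:gauge}
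A_k(x)=\sum_jx_j\int_0^1s\,b_{jk}(sx)\,ds~.
\end{equation}
In particular $A(0)=0$ and $x\cdot A=0$. Let us define
\[ \Pi=\frac\hbar i\nabla-A,\qquad W=V-V(0),\qquad L=\Pi\cdot\Pi+W,\qquad
K_\xi=L+2\,\xi\cdot\Pi~. \]
Choose a smooth function $\chi$, supported in the interior of $D$ and equal to
$1$ near $0$. For $\xi\in\R^d$, put
\[ \psi_\xi(x)=e^{i(x\cdot\xi+S(x))/\hbar}\,\chi(x/\sqrt\hbar),\qquad
E_\xi=\|\xi\|^2+V(0)~. \]
Note that $\br\xi^2\le C\br{E_\xi}$. For any $u\in C^\infty(X)$, Fourier
inversion gives
\begin{equation}\label{equ:fourier}
u(0)=(2\pi\hbar)^{-d}\int_{\R^d}\Big(\int_Xu\,\psi_\xi\,dx\Big)d\xi~.
\end{equation}
Since $\psi_\xi\in C_o^\infty(X)$, it lies in the domain of every power of
$\HH$, and
\begin{equation}\label{equ:conj}
(\HH-E_\xi)^n\psi_\xi=e^{i(x\cdot\xi+S)/\hbar}\,
K_\xi^n\big[\chi(x/\sqrt\hbar)\big]~.
\end{equation}

\begin{lemm}\label{lemm:packet}
For all $n\ge0$, $\ \|(\HH-E_\xi)^n\psi_\xi\|_2\le C_n\hbar^{n/2}\br\xi^n$.
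\end{lemm}
\begin{demo}
Put $\varepsilon=\sqrt\hbar$ and $x=\varepsilon y$, so that
$\hbar\nabla_x=\varepsilon\nabla_y$. As $A$ and $W$ vanish at $0$, the
functions $A(\varepsilon y)/\varepsilon$ and $W(\varepsilon y)/\varepsilon$ are
bounded in $C^\infty(D)$. Hence $K_\xi$ is $\varepsilon\br\xi$ times a
differential operator in $y$ whose coefficients are bounded in $C^\infty(D)$.
Apply it $n$ times to $\chi(y)$ and use (\ref{equ:conj}).
\end{demo}

The same packets give a point-wise bound, by means of the inequality
\begin{equation}\label{equ:peetre}
\br\lambda\le\br{\lambda'}\br{\lambda-\lambda'}\qquad
(\lambda,\lambda'\in\R)~.
\end{equation}

\begin{lemm}\label{lemm:point}
If $u\in C^\infty(X)$ is in the domain of $\HH^{d+1}$, then
$|u(0)|\le C\hbar^{-d}\|\br\HH^{d+1}u\|_2$.
\end{lemm}
\begin{demo}
By (\ref{equ:peetre}), the spectral theorem and Lemma \ref{lemm:packet},
\[ \|\br\HH^{-d-1}\psi_\xi\|_2\le
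\br{E_\xi}^{-d-1}\|\br{\HH-E_\xi}^{d+1}\psi_\xi\|_2\le C\br\xi^{-d-1}~. \]
Hence $|\int\bar u\,\psi_\xi\,dx|\le C\br\xi^{-d-1}\|\br\HH^{d+1}u\|_2$, and we
apply (\ref{equ:fourier}) to $\bar u$.
\end{demo}

\section{Existence of the expansion}

\begin{lemm}\label{lemm:taylor}
Fix $N\ge1$ and let
$R_E(\lambda)=f(\lambda)-\sum_{n<N}f^{(n)}(E)(\lambda-E)^n/n!$. Then, for all
real $\lambda$ and $E$,
\[ |R_E(\lambda)|\le C\,\br E^{-N}|\lambda-E|^N~. \]
\end{lemm}
\begin{demo}
We have $|f^{(n)}(s)|\le C\br s^{-n}$ for $n\le N$. Put
$\rho=|\lambda-E|/\br E$. If $\rho\le1/2$, then $\br s\ge\br E/2$ for $s$
between $E$ and $\lambda$, and Taylor's inequality gives the result. If
$\rho\ge1/2$, we bound the terms of $R_E$ one by one and get
$|R_E(\lambda)|\le C\sum_{n<N}\rho^n\le C'\rho^N$.
\end{demo}

Let us apply the powers of $K_\xi$ to the constant function $1$, and put
\[ q_n(x,\xi)=\frac1{n!}\,(K_\xi^n1)(x)~. \]
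This is a polynomial in $(\hbar,\xi)$, of degree $\le n$ in $\xi$.

\begin{prop}\label{prop:exp}
For $N\ge4d+4$,
\[ (2\pi\hbar)^dZ_\hbar(f)(0)=\sum_{n<N}\int_{\R^d}f^{(n)}(E_\xi)\,
q_n(0,\xi)\,d\xi+O(\hbar^{N/2-d})~. \]
\end{prop}
\begin{demo}
Equation (\ref{equ:fourier}), with $u$ the kernel of $f(\HH)$ at $(0,\cdot)$,
shows that the left-hand side is $\int(f(\HH)\psi_\xi)(0)\,d\xi$. Let us write
\[ f(\HH)\psi_\xi=\sum_{n<N}\frac{f^{(n)}(E_\xi)}{n!}(\HH-E_\xi)^n\psi_\xi
+v_\xi,\qquad v_\xi=R_{E_\xi}(\HH)\psi_\xi~. \]
By (\ref{equ:conj}), the $n$-th term takes the value
$f^{(n)}(E_\xi)q_n(0,\xi)$ at $0$. The function $v_\xi$ is smooth because all
the other terms are. Using Lemma \ref{lemm:taylor} and (\ref{equ:peetre}) in
the spectral theorem, and then Lemma \ref{lemm:packet}, we get
\begin{align*}
\|\br\HH^{d+1}v_\xi\|_2&\le C\br{E_\xi}^{d+1-N}
\|\br{\HH-E_\xi}^{d+1}(\HH-E_\xi)^N\psi_\xi\|_2\\
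&\le C\br\xi^{2(d+1-N)}\,\hbar^{N/2}\br\xi^{N+d+1}
\le C\hbar^{N/2}\br\xi^{-d-1}~.
\end{align*}
By Lemma \ref{lemm:point}, $\int|v_\xi(0)|\,d\xi=O(\hbar^{N/2-d})$.
\end{demo}

No further estimate is needed.

\section{Structure of the $P_{j,l}$'s}

\subsection{Definition and range of $l$}

Give weight $1$ to $\xi$, $A$ and $\frac\hbar i\nabla$, and weight $2$ to $W$.
Then $K_\xi$ has weight $2$. By Leibniz's rule, $q_n(0,\xi)$ is a universal
real linear combination of monomials
\begin{equation}\label{equ:mono}
(\hbar/i)^r\,\xi^\gamma\;\pa^{\alpha_1}A_{i_1}(0)\cdots
\pa^{\alpha_k}A_{i_k}(0)\;\pa^{\beta_1}W(0)\cdots\pa^{\beta_m}W(0)
\end{equation}
with
\[ r=\sum|\alpha_s|+\sum|\beta_s|,\qquad r+|\gamma|+k+2m=2n,\qquad
|\gamma|\le n~. \]
Since $A(0)=0$ and $W(0)=0$, we keep only those in which all $|\alpha_s|$ and
$|\beta_s|$ are $\ge1$. Thus $k+m\le r$.

Let us integrate in $\xi$. If some $\gamma_i$ is odd, we get $0$. Otherwise,
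repeated integration by parts with
$2\xi_if^{(n)}(E_\xi)=\pa_{\xi_i}f^{(n-1)}(E_\xi)$ gives
\[ \int\xi^\gamma f^{(n)}(E_\xi)\,d\xi=c_\gamma I_l(0),\qquad
l=n-|\gamma|/2~, \]
with $c_\gamma$ depending only on $\gamma$. Taking $f(\lambda)=e^{-\lambda}$ in
this identity, we find
\begin{equation}\label{equ:gauss}
c_\gamma=(-1)^{|\gamma|/2}\pi^{-d/2}\int\eta^\gamma e^{-\|\eta\|^2}d\eta~.
\end{equation}
The total coefficient $p_l$ of $I_l(0)$ is therefore obtained as follows: take
the part of degree $2(n-l)$ in $\xi$ of $q_n(0,\xi)$, replace $\xi^\gamma$ by
$c_\gamma$, and sum over $l\le n\le2l$. It is a polynomial in $\hbar/i$ with
real coefficients, and $p_0=1$. We {\it define} the $P_{j,l}$'s by
\[ {\rm Re}\,p_l=\sum_j\hbar^{2j}P_{j,l}^{B,V}(0)~. \]

A monomial contributing to $p_l$ satisfies
\begin{equation}\label{equ:count}
2l=r+k+2m\le3r~.
\end{equation}
If $l\ge1$, this forces $r\ge1$, hence $k+m\ge1$ and $r<2l$. For $r=2j$, we
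obtain $j+1\le l\le3j$.

Moreover $n\le2l\le3r$. So the sum in Proposition \ref{prop:exp} consists of
all the terms of $\sum_lp_lI_l(0)$ of degree $<N/3$ in $\hbar$, and of finitely
many terms of higher degree. By linearity we may assume that $f$ is real. Then
$f(\HH)$ is self-adjoint and $Z_\hbar(f)$ is real. Taking real parts in
Proposition \ref{prop:exp}, with $N$ arbitrarily large, gives the expansion of
Theorem \ref{theo:main}.

\subsection{Scaling and invariance}

By (\ref{equ:gauge}), $\pa^\alpha A_i(0)$ is a universal real linear
combination of derivatives of $B$ of order $|\alpha|-1$ at $0$. Hence
$P_{j,l}^{B,V}$ is a universal polynomial in the derivatives of $B$ and $V$.
Its properties can be read on (\ref{equ:mono}), with $r=2j$:
\begin{enumerate}
\item The substitution changes $A,W$ into
$A(\lambda\,\cdot),W(\lambda\,\cdot)$, so each monomial is multiplied by
$\lambda^r=\lambda^{2j}$.
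\item Each monomial is multiplied by $\mu^{k+2m}$, which is $\mu^{2(l-j)}$ by
(\ref{equ:count}).
\item $W$ does not change.
\item This is Property 2 with $\mu=-1$.
\item The definitions of $A$, $K_\xi$ and $q_n$ commute with a simultaneous
orthogonal change of $x$ and $\xi$, and the Gaussian measure in
(\ref{equ:gauss}) is invariant.
\end{enumerate}

\section{The heat recursion}\label{sec:heat}

Only the three explicit formulas remain to be proved. They are easier to get
from the following recursion than from the $q_n$'s. For $l\ge1$, the operator
$l+x\cdot\nabla$ multiplies a homogeneous polynomial of degree $\nu$ by
$l+\nu$, so it is invertible on formal power series.

\begin{lemm}\label{lemm:rec}
Define formal power series in $x$ by $u_0=1$ and
$(l+x\cdot\nabla)u_l=Lu_{l-1}$ for $l\ge1$. Then $p_l=u_l(0)$.
\end{lemm}
\begin{demo}
Fix $\hbar$. For $t>0$, put $G=(\pi/t)^{d/2}e^{-\|x\|^2/4t\hbar^2}$ and define
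$U_n(t,x)$ by
\begin{equation}\label{equ:Un}
G\,U_n=(-t)^n\int e^{ix\cdot\xi/\hbar-t\|\xi\|^2}q_n(x,\xi)\,d\xi~.
\end{equation}
Completing the square gives
\[ U_n=(-t)^n\pi^{-d/2}\int q_n\Big(x,\frac{ix}{2t\hbar}+
\frac\eta{\sqrt t}\Big)e^{-\|\eta\|^2}d\eta~. \]
Terms of odd degree in $\eta$ give $0$. A term of degree $\nu$ in $ix/2t\hbar$
and $2\kappa$ in $\eta/\sqrt t$ carries the power $t^l$ with
$l=n-\nu-\kappa$. Since $\nu+2\kappa\le n$, we have $l\ge0$ and
$2l+\nu\ge n$. Hence $U=\sum_nU_n$ converges as a formal power series in
$(t,x)$. By (\ref{equ:gauss}), $U(t,0)=\sum_l(-t)^lp_l$.

Now apply $t(\pa_t+L)$ to (\ref{equ:Un}). On the left, we use
$\pa_tG=\hbar^2\Delta G$, $\nabla G=-xG/2t\hbar^2$ and $x\cdot A=0$. On the
right, we use $e^{-ix\cdot\xi/\hbar}Le^{ix\cdot\xi/\hbar}=K_\xi+\|\xi\|^2$ and
$K_\xi q_n=(n+1)q_{n+1}$. This gives
\[ (t\pa_t+x\cdot\nabla+tL)U_n=nU_n-(n+1)U_{n+1}~. \]
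Summing over $n$, we get $(t\pa_t+x\cdot\nabla+tL)U=0$. At order $t^0$, this
says that $U(0,x)$ is constant, hence equal to $p_0=1$. At order $t^l$, it is
the stated recursion. Therefore $U=\sum_l(-t)^lu_l$.
\end{demo}

\section{Explicit formulas}

\subsection{Computation of $P_{1,2}$, $P_{1,3}$ and $P_{2,3}$}

We have
\[ L=-\hbar^2\Delta+2i\hbar A\cdot\nabla+g,\qquad
g=W+\|A\|^2+i\hbar\,{\rm div}A~. \]
From now on, repeated indices are summed from $1$ to $d$, and the $b_{ik}$'s
and all derivatives are evaluated at $0$. Equation (\ref{equ:gauge}) gives
\[ A_k(x)=\tfrac12x_ib_{ik}+\tfrac13x_ix_p\,\pa_pb_{ik}
+\tfrac18x_ix_px_q\,\pa_p\pa_qb_{ik}+O(\|x\|^4)~. \]
So the matrix $\pa_iA_k=\frac12b_{ik}$ is antisymmetric, $g(0)=0$, and
\begin{equation}\label{equ:jets}
\Delta\|A\|^2=\|B\|^2,\qquad \Delta A=-\tfrac23\,d^\star B,\qquad
\nabla g=\nabla V+\tfrac{i\hbar}3\,d^\star B~.
\end{equation}
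For any $u$, we have $(Lu)(0)=-\hbar^2\Delta u$. The part of degree $\nu$ of
$u_1$ is that of $g$ divided by $\nu+1$. Lemma \ref{lemm:rec} then gives
\[ p_2=-\frac{\hbar^2}2\Delta u_1=-\frac{\hbar^2}6\Delta g,\qquad
p_3=-\frac{\hbar^2}3\Delta u_2=-\frac{\hbar^2}{12}\Delta(Lu_1)~. \]
The real part of the first equation is
$P_{1,2}=-\frac16(\Delta V+\|B\|^2)$. In the second one, $A$, $g$ and $u_1$
vanish at $0$, and $\pa_iA_k\,\pa_i\pa_ku_1=0$ by antisymmetry. Hence
\[ \Delta(Lu_1)=-\frac{\hbar^2}5\Delta^2g
+(i\hbar\Delta A+\nabla g)\cdot\nabla g~. \]
By (\ref{equ:jets}), the last product is
$\|\nabla V\|^2+\frac{\hbar^2}9\|d^\star B\|^2$. Taking real parts, we get
\begin{equation}\label{equ:p3}
P_{1,3}=-\frac1{12}\|\nabla V\|^2,\qquad
P_{2,3}=\frac1{60}\Delta^2\big(V+\|A\|^2\big)-\frac1{108}\|d^\star B\|^2~.
\end{equation}

The quartic part of $\|A\|^2$ is
$x_ix_jx_px_q\big(\frac19\pa_pb_{ik}\,\pa_qb_{jk}
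+\frac18b_{ik}\,\pa_p\pa_qb_{jk}\big)$, and
$\Delta^2(x_ix_jx_px_q)=8(\delta_{ij}\delta_{pq}+\delta_{ip}\delta_{jq}
+\delta_{iq}\delta_{jp})$. Therefore
\[ \Delta^2\|A\|^2=\tfrac89\big(2\|\nabla B\|^2+\|d^\star B\|^2
+\pa_jb_{ik}\,\pa_ib_{jk}\big)+2\langle\Delta B|B\rangle
+2\,b_{ik}\,\pa_j\pa_ib_{jk}~. \]
The equation $dB=0$ says that the part of $\pa_ib_{jk}$ which is antisymmetric
in $(i,k)$ is $\frac12\pa_jb_{ik}$, at every point. It follows that
$\pa_jb_{ik}\,\pa_ib_{jk}=\|\nabla B\|^2$ and
$b_{ik}\,\pa_j\pa_ib_{jk}=\langle\Delta B|B\rangle$, so that
\[ \Delta^2\|A\|^2=\tfrac83\|\nabla B\|^2+\tfrac89\|d^\star B\|^2
+4\langle\Delta B|B\rangle~. \]
Inserting this in (\ref{equ:p3}), with $\frac8{540}-\frac1{108}=\frac1{180}$,
gives the stated value of $P_{2,3}$. The proof of Theorem \ref{theo:main} is
complete.

\subsection{A check of the sign: the quartic oscillator}\label{sec:sign}

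Take $H=-\hbar^2d^2/dx^2+x^4$ on $\R$, and $f\in{\cal S}(\R)$ equal to
$e^{-\lambda}$ for $\lambda\ge0$. The only non-zero derivative of $V$ at $0$ is
$V^{(4)}=24$, so the expansion reads
\[ e^{-\HH}(0,0)=(4\pi\hbar^2)^{-1/2}
\big(1-\hbar^4P_{2,3}(0)+O(\hbar^6)\big)~. \]
Since $V\ge0$, this heat kernel is at most the free one, which forces
$P_{2,3}(0)\ge0$. Our formula gives $2/5$, and the opposite sign is impossible.
The value also agrees with the term $-V^{(4)}/60$ of the heat coefficient $a_3$
in \cite{Hi-Po}, Section 4.

\section*{Appendix: smoothness of the kernel}

We recall why $Z_\hbar(f)$ makes sense for every extension. If $T$ is bounded
on $L^2(X)$ and $\phi\in C_o^\infty(X)$, then $\phi T\phi\,(1-\Delta)^{-d/2}$
is a Hilbert-Schmidt operator on $L^2(\R^d)$. So the kernel of $T$ belongs to
the Sobolev space ${\cal H}^{-d}_{\rm loc}(X\times X)$.

Let $\overline H$ be the complex conjugate of $H$, which is also its transpose.
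The operator $(H_x+\overline H_y)^n$ is elliptic of order $2n$ on $X\times X$,
with smooth coefficients. It maps the kernel of $f(\HH)$ to that of the bounded
operator $(2\HH)^nf(\HH)$. By interior elliptic regularity, the kernel of
$f(\HH)$ is in ${\cal H}^{2n-d}_{\rm loc}(X\times X)$ for every $n$, and hence
is smooth.

\end{document}
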